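\documentclass[reqno]{amsart}

\usepackage{mathtools,enumitem,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\PT}{\textup{(P$_T$)}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Unconditional convergence in the Keller--Rubinow model]%
{Unconditional convergence and breakdown of Liesegang rings in the
fast reaction limit \\ of the Keller--Rubinow model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the fast reaction limit, the Keller--Rubinow model for Liesegang
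rings is a heat equation with a moving point source and a sink
governed by an irreversible relay.  Darbenas, van der Hout, and Oliver
identified its only possible long-time profile in the supercritical
regime, and left open whether solutions converge.  We prove that they
do, for all values of the parameters and with an algebraic rate.  In
fact, the concentration at the source point equals the precipitation
threshold exactly after a finite time, and the precipitation function
is asymptotic to $\gamma/x^2$ pointwise, not just on average.  Hence
the ring pattern ends at a finite distance, and the model with a
binary relay has no global solution in this regime.  We also settle
the critical case and find the sharp rate of convergence in the
critical and transitional regimes.

As in the earlier work, weak solutions are required not to precipitate
spontaneously behind the source, although we need this only for large
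times.  We show that convergence can fail when this requirement is
dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When one electrolyte diffuses into a gel that contains another, the
reaction product often precipitates in separate bands, called
Liesegang rings.  Keller and Rubinow \cite{KR} modeled this by a
supersaturation threshold: precipitation starts where the
concentration exceeds a value $u^*$ and then sustains itself.
Hilhorst, van der Hout, Mimura, and Ohnishi \cite{HHMO07,HHMO09}
showed that in a fast reaction limit only one equation remains, the
\emph{HHMO-model}
\begin{subequations}
\label{e.model}
\begin{gather}
  u_t = u_{xx} + \frac{\alpha\beta}{2\sqrt t}\,\delta(x-\alpha\sqrt t)
        - p\,u \quad\text{for } x>0,\ t>0 \,, \\
  u_x(0,t)=0 \,, \qquad u(x,0)=0 \,.
\end{gather}
\end{subequations}
Here $\alpha$, $\beta$, and $u^*$ are positive constants.  The
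precipitation function $p$ is non-decreasing in time and is tied to
the running maximum $U(x,t)=\sup_{s\le t}u(x,s)$ by
\begin{equation}
\label{e.relay}
  p=0 \text{ if } U<u^* \,, \qquad
  p\in[0,1] \text{ if } U=u^* \,, \qquad
  p=1 \text{ if } U>u^* \,.
\end{equation}
The model was first posed with the binary rule $p=\I_{\{U>u^*\}}$.
Existence is known for the relaxed rule \eqref{e.relay}, and
\cite{HHMO09} asks whether $p$ is nonetheless binary.  The relaxed
rule lets $p$ increase at any later time at a point where the
threshold was once touched.  Darbenas, van der Hout, and Oliver
\cite{DHO} exclude this unphysical behavior by the following
condition.
\begin{itemize}
\item[(P)] For a.e.\ $x>0$, the function $p(x,\cdot)$ has a constant
value $p^*(x)$ on $(x^2/\alpha^2,\infty)$.
\end{itemize}
They show in \cite{DHOu} that weak solutions satisfying (P) exist.

What is known about the long-time behavior is due to \cite{DHO}.  Let
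$\Psi$ be the profile, in the variable $\eta=x/\sqrt t$, of the
solution without precipitation.  Let $\Phi_\gamma$ be the profile
obtained with $p=\gamma/x^2$ behind the source, and put
$u^*_\gamma=\Phi_\gamma(\alpha)$.  Rings form when $u^*<\Psi(\alpha)$.
In the \emph{transitional} regime $u_0^*<u^*<\Psi(\alpha)$, solutions
converge to $\Phi_0$.  In the \emph{supercritical} regime $u^*<u_0^*$,
there is exactly one $\gamma>0$ with $u^*_\gamma=u^*$.  The main
theorem of \cite{DHO} says that, under (P), convergence of $u$ to some
profile, uniform convergence to $\Phi_\gamma$, and the relation
$x\int_x^\infty p^*\to\gamma$ are equivalent.  Whether any of these
holds is named there as the main open problem.  The \emph{critical}
case $u^*=u_0^*$ is left open as well.

This paper has four results, the first three for solutions that
satisfy (P).  First, in the whole supercritical regime the
concentration locks onto the threshold in finite time:
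\begin{equation}
\label{e.intro1}
  u(\alpha\sqrt t,t)=u^* \quad\text{for all } t\ge t_* \,.
\end{equation}
This was anticipated in \cite{DHO} on the basis of simulations and of
a simplified model.  Second, writing $\gamma=\kappa(\kappa-1)$ with
$\kappa>1$ and $\mu=\min\{\kappa-1,1\}$, we have
\begin{equation}
\label{e.intro2}
  \sup_{\eta\ge0}\,\lvert u(\eta\sqrt t,t)-\Phi_\gamma(\eta)\rvert
  =O(t^{-\mu/2}) \,, \qquad
  x^2\,p^*(x)=\gamma+O(x^{-\mu}) \text{ a.e.}
\end{equation}
This solves the open problem.  It also answers the question of
\cite{HHMO09} in the negative, because $0<p^*<1$ for a.e.\ large $x$.
Third, in the critical and transitional regimes the distance to
$\Phi_0$ is of exact order $t^{-1/2}$.  Fourth, for every
supercritical choice of parameters there is a weak solution, violating
(P), which has no limit profile.  So (P) cannot be removed, but we
shall see that it suffices to impose it after some finite time.

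The proofs use an exact flux balance on the path of the source.  It
contains the flux $N(y,t)$ drawn at time $t$ by precipitate at the
point $y$.  This kernel depends on the unknown solution.  The main
observation is that it decreases in $t$ regardless, because
$u(y,\cdot)$ decreases once the source has passed.  This monotonicity
forces precipitation gaps to close at a definite rate.  Together with
a local estimate for rings, it gives \eqref{e.intro1}.  After time
$t_*$, the same monotonicity yields an $L^1$ Lyapunov functional for
$p^*-\gamma/x^2$, and \eqref{e.intro2} follows.

We do not claim that the exponent $\mu$ is optimal, and we give no
explicit value for $t_*$.  Like the theorems of \cite{DHO}, ours are
for zero initial concentration.  Uniqueness of solutions remains open
and is not needed.

The rule \eqref{e.relay} is a completed relay in the sense of Visintin
\cite{Vis}.  Binary relays are locally well posed under a
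transversality condition \cite{GST}.  When it fails, spatially
discrete models switch on a fine pattern with a fractional density
\cite{GT}.  The work closest to \eqref{e.intro1} is that of Darbenas
and Oliver \cite{DO}.  They drop two terms from \eqref{e.model},
reduce the rest to an integral equation with a fixed kernel on the
path of the source, and prove that its binary pattern breaks down at a
finite distance.  The idea of working on that path is theirs; here no
terms are dropped.  Locking in finite time is also familiar from
sliding modes of ordinary differential equations \cite{Lev}.

The paper is organized as follows.  Section~\ref{s.weak} fixes
notation and recalls known facts.  Section~\ref{s.front} describes the
curve on which precipitation starts and derives scale-invariant
bounds.  Section~\ref{s.linear} treats a linear auxiliary problem and
proves the monotonicity of the flux.  In Section~\ref{s.rings} we
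estimate rings and gaps and prove \eqref{e.intro1}.
Section~\ref{s.long} contains the convergence theorems, and
Section~\ref{s.counter} the counterexample.

\section{Self-similar profiles and weak solutions}
\label{s.weak}

We write $X(t)=\alpha\sqrt t$, $\tau_x=x^2/\alpha^2$,
$\eta=x/\sqrt t$, and $\sigma=\log t$.  The last relation is in force
whenever $t$ and $\sigma$ appear together.  The heat kernel is
$K(x,t)=(4\pi t)^{-1/2}\e^{-x^2/4t}$ for $t>0$, and $K=0$ for $t\le0$.
Solutions are extended evenly to $x<0$.

For $p=0$, the solution of \eqref{e.model} is $\psi(x,t)=\Psi(\eta)$
with
\[
  \Psi(\eta)=\tfrac12\,\alpha\beta\sqrt\pi\,\e^{\alpha^2/4}\,
  \erfc\bigl(\tfrac12\max\{\lvert\eta\rvert,\alpha\}\bigr) \,.
\]
Thus $0\le\psi_t\le C/t$, $\lvert\psi_x\rvert\le C/\sqrt t$, and
$\psi_t=0$ for $\lvert x\rvert<X(t)$.  For $\kappa\ge1$ and
$\gamma=\kappa(\kappa-1)$, let
\[
  p_\gamma(x,t)=\frac\gamma{x^2}\,\I_{\{x<X(t)\}} \,, \qquad
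  L_\gamma=\partial_\eta^2+\frac\eta2\,\partial_\eta
           -\frac\gamma{\eta^2}\,\I_{\{\eta<\alpha\}} \,.
\]
The profile $\Phi_\gamma$ is the solution of
$L_\gamma\Phi_\gamma+\frac{\alpha\beta}2\delta_\alpha=0$ which is a
multiple of
$\eta^\kappa M(\frac\kappa2,\kappa+\frac12,-\frac{\eta^2}4)$ for
$\eta<\alpha$, where $M$ is Kummer's function, and a multiple of
$\erfc(\eta/2)$ for $\eta>\alpha$.  It is positive for $\eta>0$.  We
set $\phi_\gamma(x,t)=\Phi_\gamma(\eta)$.  In particular,
$\Phi_0=\Psi-\Psi(\alpha)\erfc(\eta/2)$ and
$u_0^*=\max\Phi_0=\Psi(\alpha)\erf(\alpha/2)$.  For $u^*<u_0^*$, the
equation $u_\gamma^*=u^*$ has a unique solution $\gamma>0$
\cite[Section~4]{DHO}.

\begin{definition}[\cite{DHO}]
\label{d.weak}
A \emph{weak solution} is a pair $(u,p)$, even in $x$, with the
following properties.  The function $p$ is measurable, non-decreasing
in $t$, and satisfies \eqref{e.relay}.  On every strip
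$\R\times[0,t_1]$, the function $w=\psi-u$ is bounded, $w$ and $w_x$
are continuous, and $w_t-w_{xx}=pu$ holds weakly with zero initial
data.
\end{definition}

We use the following facts from \cite[Sections~3 and~6]{DHO} and
\cite[Lemma~3.3]{HHMO09}.  The Duhamel formula and the comparison
principle apply, $0<u\le\psi$ for $t>0$, and $w$ is non-decreasing in
$t$.  These facts hold for every non-decreasing $p$ with values in
$[0,1]$, whether or not \eqref{e.relay} is satisfied.  In particular,
\begin{equation}
\label{e.mono}
  u_t\le C/t \,, \qquad
  u(x,\cdot) \text{ is non-increasing on } [\tau_x,\infty) \,.
\end{equation}
We set $p^*(x)=\lim_{t\to\infty}p(x,t)$ and, for $T\ge0$, weaken (P)
as follows.
\begin{itemize}
\item[(P$_T$)] For a.e.\ $x>0$, $p(x,t)=p^*(x)$ whenever
$t>\max\{T,\tau_x\}$.
\end{itemize}

Until the end of Section~\ref{s.long}, we assume that
$0<u^*<\Psi(\alpha)$ and that $(u,p)$ is a weak solution satisfying
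\PT\ for some $T$.  We define $\alpha^*>\alpha$ by
$\Psi(\alpha^*)=u^*$.  Positive constants $c$ and $C$, and the meaning
of ``large,'' may depend on the solution but not on time.  The central
quantity is the excess concentration at the source,
\[
  f(\sigma)=u(X(t),t)-u^* \,.
\]
It is bounded and continuous on $\R$.  Since $w\le\Psi(\alpha)\,t$, it
is positive for small $t$, so $p^*=1$ near the origin.

Finally, let $K_D(x,y,s)=K(x-y,s)-K(x+y,s)$.  The Duhamel formula on
the half-line gives
\begin{equation}
\label{e.half}
  u=\phi_0+u_b-Q \,, \qquad
  Q(x,t)=\int_0^t\!\!\int_0^\infty K_D(x,y,t-\tau)\,(pu)(y,\tau)
  \,\d y\,\d\tau \,,
\end{equation}
where $u_b\ge0$ is the bounded solution of the heat equation with zero
initial data and boundary values $u(0,t)$.

\section{The ignition front}
\label{s.front}

Precipitation can start ahead of the source.  To keep track of this,
define
\[
  Y(t)=\min\{y\ge X(t)\colon U(y,t)\le u^*\} \,, \qquad
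  \rho(\sigma)=\frac{Y(t)-X(t)}{\sqrt t} \,.
\]
Then $0\le\rho\le\alpha^*-\alpha$ because $u\le\psi$.  We call
$\Ic=\{t>0\colon u(Y(t),t)=u^*\}$ the set of \emph{ignition times}.
The first statement below quantifies a maximum principle from
\cite{DHOu}.

\begin{lemma}
\label{l.front}
The following statements hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{f.1}
$U(x,t)\le U(y,t)\,\erfc\bigl(\frac{x-y}{2\sqrt t}\bigr)$ for
$x\ge y\ge X(t)$.
\item\label{f.2} $p=p^*=1$ for $X(t)\le x<Y(t)$, while $U<u^*$ for
$x>Y(t)$.  Hence $p=p^*\,\I_{\{\lvert x\rvert<Y(t)\}}$ a.e.\ in
$\{t>T\}$.
\item\label{f.3} $Y$ is locally Lipschitz with $0\le Y'\le C/\sqrt t$.
Hence $\rho$ is Lipschitz on $\R$.
\item\label{f.4} The ignition rate $k(t)=p^*(Y(t))\,Y'(t)$ vanishes
for a.e.\ $t\notin\Ic$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(y,\infty)\times(0,t)$, $u$ is a subsolution of the heat equation
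with zero initial data and boundary values at most $U(y,t)$.  This
gives \ref{f.1}.  So $U(\cdot,t)$ decreases strictly on
$[X(t),\infty)$, which gives \ref{f.2}.

$Y$ is non-decreasing because $X$ and $U$ are.  Let
$x=Y(t)+C_1h/\sqrt t$ with $C_1\ge\alpha/2$, so that $x\ge X(t+h)$.
By \ref{f.1} and \eqref{e.mono},
$U(x,t+h)\le u^*\erfc(C_1h/2t)+Ch/t$.  This is at most $u^*$ if $C_1$
is large and $h/t$ is small, which proves \ref{f.3}.

Let $k(t)>0$ and $y=Y(t)$.  For $s<t$ we have $Y(s)<y$, so
$U(y,s)<u^*$.  On the other hand, $U(y,t)\ge u^*$.  This follows from
continuity if $y>X(t)$, and from $p^*(y)>0$ and \eqref{e.mono} if
$y=X(t)$.  Hence $u(y,t)=u^*$.
\end{proof}

\begin{lemma}
\label{l.bounds}
The function $w$ is $C^1$ in $\{t>T\}$, and for large $t$,
\begin{equation}
\label{e.deriv}
  t\,\lvert u_t\rvert+\sqrt t\,\lvert u_x\rvert
  +\lvert f'(\sigma)\rvert\le C \,.
\end{equation}
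Moreover, for all $x>0$ and $t>0$,
\begin{gather}
\label{e.mass}
  \int_0^\infty pu\,\d y\le\frac C{\sqrt t} \,, \qquad
  \int_x^\infty p^*\,\d y\le\frac Cx \,, \\
\label{e.small}
  \rho(\sigma)\le\frac Ct \,, \qquad f(\sigma)\le\frac Ct \,, \qquad
  u(x,t)\le C\,\frac{1+x}{\sqrt t} \,.
\end{gather}
\end{lemma}

\begin{proof}
As $pu$ is bounded, $W=w_t\ge0$ lies in $L^q_{\mathrm{loc}}$ for all
$q<\infty$ \cite{LSU}.  We differentiate $pu$ in time, using
Lemma~\ref{l.front} and the substitution $x=Y(t)$.  For $t>T$, this
gives
\begin{equation}
\label{e.W}
  W_t-W_{xx}=p\,(\psi_t-W)+u^*k(t)\,\delta(\lvert x\rvert-Y(t))
\end{equation}
in the sense of distributions.  Locally, $W$ is therefore the sum of a
smooth function, the heat potential of an $L^q$ function, and a single
layer heat potential with bounded density.  So $W$ is continuous.

For $t\in\Ic$, the function $u(Y(t),\cdot)$ attains its maximum over
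$[0,t]$ at time $t$.  Hence $W(Y(t),t)\le C_0/t$, where
$C_0=\sup t\psi_t$.  Let $s>T$.  The right side of \eqref{e.W} is then
non-positive on the open set $\{W>C_0/s,\ t>s\}$, so $(W-C_0/s)_+$ is
a subsolution of the heat equation for $t>s$.  Since
$\int_s^{2s}W(x,t)\,\d t\le\Psi(\alpha)$ for every $x$, the mean value
inequality for subsolutions gives $W(x,2s)\le C/s$.

It follows that $w_{xx}=W-pu\le C/t$.  As $w$ is bounded, this implies
$\lvert w_x\rvert\le C/\sqrt t$, and \eqref{e.deriv} follows.
Integrating $pu=W-w_{xx}$ over $(0,Y(t))$ gives the first bound in
\eqref{e.mass} for large $t$.  It is trivial for bounded $t$.

By \eqref{e.deriv}, there is $c_0\in(0,1)$ such that
\begin{equation}
\label{e.c0}
  \lvert u(x,s)-u(x,t)\rvert\le u^*/4
  \quad\text{for large $t$ and } t\le s\le(1+c_0)\,t \,.
\end{equation}
Let $s=(1+c_0)t$.  By Lemma~\ref{l.front}\ref{f.4}, $u(y,s)\ge u^*/2$
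for a.e.\ $y\in(Y(t),Y(s))$ with $p^*(y)>0$.  So
$\int_{Y(t)}^{Y(s)}p^*\le C/\sqrt t$.  Summing a geometric series
gives the second bound in \eqref{e.mass}.

Since $p^*=1$ on $(X,Y)$, we get $\rho\le C/t$.  For large $t$,
\eqref{e.deriv} and $u(Y(t),t)\le u^*$ give $f\le C\rho$.  Finally,
$p^*=1$ near the origin, so $\min_{[0,1]}u(\cdot,t)\le C/\sqrt t$ by
\eqref{e.mass}.  The bound on $u_x$ gives the last claim.
\end{proof}

Near the source, $-f'$ is essentially a half-order integral of the
scaled ignition rate
\[
  m(\sigma)=t^{3/2}\,k(t) \,, \qquad 0\le m\le Ct \,.
\]
To make use of this, consider for $r>0$ the probability density
\[
  \omega_r(z)=\frac{\sqrt r}{\pi z\sqrt{z-r}}\,\I_{\{z>r\}} \,,
  \qquad\text{for which}\quad
  \int_Z^\infty\omega_r\,\d z\le C\sqrt{r/Z} \,.
\]
An elementary integration gives
$\int\omega_r(z)K(0,s-z)\,\d z=K(0,s)\,\I_{\{s>r\}}$.  For $\xi>0$,
the function $K(\xi,\cdot)$ is the convolution of $K(0,\cdot)$ with
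the probability density $\Pi^\flat(\xi,s)=\xi K(\xi,s)/s$.  Therefore,
for all $\xi\ge0$,
\begin{equation}
\label{e.arcsine}
  K(\xi,s)-\int_r^\infty\omega_r(z)\,K(\xi,s-z)\,\d z
  \ge K(\xi,s)\,\I_{\{s\le r\}} \,.
\end{equation}

\begin{lemma}
\label{l.local}
Let $S_r(\sigma)=\int_0^rK(\rho(\sigma-z),z)\,m(\sigma-z)\,\d z$.  For
large $\sigma$ and $0<r\le1$, we have $S_r(\sigma)\le C$ and
\begin{gather}
\label{e.holder}
  \lvert f'(\sigma)-f'(\sigma-r)\rvert\le Ct\sqrt r \,, \\
\label{e.submean}
  f'(\sigma)\le\int_r^2\omega_r(z)\,f'(\sigma-z)\,\d z
  +C\sqrt{tr}-u^*S_r(\sigma) \,.
\end{gather}
\end{lemma}

\begin{proof}
Write $v(\eta,\sigma)=w(x,t)$ and $V=tW=v_\sigma-\frac\eta2v_\eta$.
Then $f'=-V-\frac\alpha2v_\eta$ at $\eta=\alpha$.  By
Lemma~\ref{l.bounds}, $V$ and $v_\eta$ are bounded and
$\lvert v_{\eta\eta}\rvert\le Ct$.  Choose
$\chi\in C_c^\infty(0,\infty)$ equal to $\e^{(\eta^2-\alpha^2)/8}$
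near $[\alpha,\alpha^*]$.  Then \eqref{e.W} becomes
\[
  (\partial_\sigma-\partial_\eta^2)(\chi V)
  =u^*\chi\,m\,\delta(\eta-\alpha-\rho)+g_0+\partial_\eta g_1 \,.
\]
Here $g_1=(\frac\eta2\chi-2\chi')V$ is bounded and vanishes near
$\eta=\alpha$, and $\lvert g_0\rvert\le C(1+tp)$.  Both vanish outside
the support of $\chi$.  By \eqref{e.mass}, $g_0$ is bounded in
$L^1(\d\eta)$.

Fix a large $\sigma$ and apply the Duhamel formula from time
$\sigma-3$.  We estimate its terms for times in $[\sigma-2,\sigma]$
and $\eta$ near $\alpha$.  The initial value and $g_1$ contribute
bounded functions with bounded derivatives.  The contribution of $g_0$
is bounded and has $\eta$-derivative $O(t)$.  Over a time step $z$, it
changes by at most
\[
  C\int_0^3\min\{t,s^{-1/2}\}\,\min\{1,z/s\}\,\d s
  \le C\,t^{1/2}z^{3/4} \,.
\]
The single layer term also has $\eta$-derivative $O(t)$.  Indeed,
$m\le Ct$, $\rho$ is Lipschitz, and
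$\int_0^3(\lvert\xi\rvert+s)\,s^{-3/2}\e^{-\xi^2/8s}\,\d s$ is bounded
uniformly in $\xi$.  Let $S\ge0$ be the value of this term at
$\eta=\alpha$.  As $\lvert K_s(\xi,s)\rvert\le Cs^{-3/2}$, it changes
by at most $Ct\sqrt z$ over a time step $z$.

We conclude that $v_{\eta\sigma}=V_\eta+\frac12(\eta v_\eta)_\eta=O(t)$
near $\eta=\alpha$.  Thus, on $[\sigma-2,\sigma]$,
\[
  f'=F-S \,, \qquad \lvert F\rvert\le C \,, \qquad
  \lvert F(\sigma)-F(\sigma-z)\rvert\le C\min\{1,(tz)^{3/4}\} \,.
\]
This proves \eqref{e.holder}.  Since $\chi\ge1$ on
$[\alpha,\alpha^*]$, it also gives
$u^*S_r(\sigma)\le S(\sigma)\le C$.  The tail bound for $\omega_r$ and
\eqref{e.arcsine} give, respectively,
\begin{gather*}
  F(\sigma)-\int_r^2\omega_r(z)\,F(\sigma-z)\,\d z\le C\sqrt{tr} \,, \\
  S(\sigma)-\int_r^2\omega_r(z)\,S(\sigma-z)\,\d z\ge u^*S_r(\sigma) \,.
\end{gather*}
Their difference is \eqref{e.submean}.
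\end{proof}

\section{A linear auxiliary problem}
\label{s.linear}

Fix $\kappa\ge1$ and $\gamma=\kappa(\kappa-1)$.  We shall take
$\gamma=0$ in Section~\ref{s.rings}, and $u_\gamma^*=u^*$ in
Section~\ref{s.long}.  Consider $v_z=L_\gamma v$ separately on
$(0,\alpha)$ and on $(\alpha,\infty)$, with zero initial data,
$v(\alpha,z)=1$, and $v=0$ at $0$ and at $\infty$.  Then $\Pi=v_z>0$
is the Poisson kernel of the line $\eta=\alpha$, and
$\int_0^\infty\Pi\,\d z=\Phi_\gamma/u_\gamma^*$.  We first record its
standard properties.

The Dirichlet (Friedrichs) realizations of $-L_\gamma$ on the two
intervals are self-adjoint in $L^2(\e^{\eta^2/4}\d\eta)$ with compact
resolvent.  Let $\lambda_j^\pm$ and $e_j^\pm$ be their eigenvalues and
normalized eigenfunctions, the minus sign referring to $(0,\alpha)$.
Comparison with the positive functions $\eta^\kappa\e^{-\eta^2/4}$ and
$\eta\,\e^{-\eta^2/4}$, which solve the respective eigenvalue
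equations, shows that
\[
  \lambda_1^->\tfrac12(\kappa+1) \,, \qquad
  \lambda=\min\{\lambda_1^-,\lambda_1^+\}>1 \,.
\]
The eigenfunction expansion of $\Pi$ gives
\begin{equation}
\label{e.nu}
  \nu_\pm(z)=\pm\Pi_\eta(\alpha\pm,z)
  =\e^{\alpha^2/4}\sum_j\bigl((e_j^\pm)'(\alpha)\bigr)^2\,
   \e^{-\lambda_j^\pm z} \,.
\end{equation}
Outside any neighborhood of the corner $(\alpha,0)$, and for
$\eta\le\alpha^*$,
\begin{equation}
\label{e.far}
  \lvert\partial_\eta^i\partial_z^j\Pi\rvert
  \le C\,\eta^{\kappa-i}\,\e^{-\lambda_1^\pm z} \qquad (i=0,1) \,.
\end{equation}
The limit $\Pi_0(z)=\lim_{\eta\to0}\eta^{-\kappa}\Pi$ exists along
with its $z$-derivatives, and it vanishes at $z=0$.  Near $\eta=0$,
these claims follow by comparing $\partial_z^j\Pi$ with
$\e^{-\lambda_1^-z}e_1^-$ and then integrating $L_\gamma\Pi=\Pi_z$ in
$\eta$.  Near the corner, $0\le v\le1$ and the local Schauder
estimates \cite{LSU} give
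\begin{equation}
\label{e.corner}
  \lvert\partial_\eta^i\partial_z^j\Pi\rvert
  \le C\,\bigl(\lvert\eta-\alpha\rvert+\sqrt z\bigr)^{-2-i-2j} \,.
\end{equation}
Bounded solutions of the heat equation on a quadrant are unique, so
\begin{equation}
\label{e.blowup}
  \eps^2\,\Pi(\alpha\pm\eps\xi,\eps^2s)\to\Pi^\flat(\xi,s)
  \quad\text{as } \eps\to0
\end{equation}
with all derivatives, locally uniformly in $\xi\ge0$ and $s>0$.  In
particular, $\nu=\nu_-+\nu_+$ is positive, decreasing, and convex.  It
decays exponentially together with $\nu'$, and
\begin{equation}
\label{e.nubounds}
  c\,z^{-3/2}\le\nu(z)\le Cz^{-3/2} \,, \quad
  \lvert\nu'(z)\rvert\le Cz^{-5/2} \quad\text{for } z\le2 \,.
\end{equation}

\begin{lemma}
\label{l.signs}
\textup{(i)} For $\eta<\alpha$, the quotient $\Pi_z/\Pi$ is
non-increasing in $\eta$.  It is bounded below outside any
neighborhood of the corner.

\textup{(ii)} There are $\eps_1,z_1>0$ such that $\Pi_z\le0$ for
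$\alpha<\eta\le\alpha^*$ whenever $z\ge z_1$ or
$\eta-\alpha\le\min\{\eps_1,\sqrt z\}$.
\end{lemma}

\begin{proof}
Let $\Gamma(\eta,\xi,z)$ be the heat kernel of $L_\gamma$ on
$(0,\alpha)$.  After conjugation with $\Phi_\gamma$, it is the
transition density of a one-dimensional diffusion killed at $\alpha$.
By the theorem of Karlin and McGregor \cite{KM}, such densities are
totally positive.  In particular,
\[
  \Gamma(\eta_1,\xi_1,z)\,\Gamma(\eta_2,\xi_2,z)
  \ge\Gamma(\eta_1,\xi_2,z)\,\Gamma(\eta_2,\xi_1,z)
  \quad\text{for } \eta_1<\eta_2,\ \xi_1<\xi_2 \,.
\]
Dividing by $\alpha-\xi_2$ and letting $\xi_2\to\alpha$, we see that
$\Gamma(\eta,\xi,z)/\Pi(\eta,z)$ is non-increasing in $\eta$.  Since
$\Pi(\eta,z+h)=\int\Gamma(\eta,\xi,z)\,\Pi(\xi,h)\,\d\xi$, the same
holds for $\Pi(\eta,z+h)/\Pi(\eta,z)$, and hence for $\Pi_z/\Pi$.

It follows that $\Pi_z/\Pi\ge\nu_-'/\nu_-$, which is bounded below for
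$z$ away from zero.  Next,
$\Pi^\flat_s(\xi,1)=\frac14(\xi^2-6)\,\Pi^\flat(\xi,1)$.  By
\eqref{e.blowup}, for small $z$ we thus have $\Pi_z>0$ at
$\eta=\alpha-3\sqrt z$, and then for all smaller $\eta$.  This proves
(i).

The function $\Pi^\flat_s(\cdot,1)$ is negative on $(0,1]$ and has
negative slope at $0$.  So \eqref{e.blowup} gives $\Pi_z\le0$ for
$0<\eta-\alpha\le\sqrt z$ and small $z$.  For large $z$, the first
term of the eigenfunction expansion dominates in
$C^1[\alpha,\alpha^*]$.  On the remaining compact range of $z$, use
$\Pi_z(\alpha,z)=0$ and $\nu_+'<0$.
\end{proof}

We now return to the original variables and set, for $0<\tau<t$,
\begin{equation}
\label{e.P}
  P(y,\tau;t)=\tau^{-1/2}\,\e^{(\eta^2-\alpha^2)/4}\,
  \Pi\bigl(\eta,\log(t/\tau)\bigr) \,, \qquad \eta=y/\sqrt\tau \,.
\end{equation}
This kernel vanishes on the parabola $y=X(\tau)$.  Off the parabola it
solves the adjoint equation $P_\tau+P_{yy}=p_\gamma P$.  For $y<X(t)$
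and a function $g$ of time, let
\[
  N[g](y,t)=\int_{\tau_y}^tP(y,\tau;t)\,g(\tau)\,\d\tau \,, \qquad
  N(y,t)=N[u(y,\cdot)](y,t) \,.
\]
The sum of the two Dirichlet-to-Neumann maps at $\eta=\alpha$ is
\[
  \Dc f(\sigma)=\frac{\alpha\beta}{2u_\gamma^*}\,f(\sigma)
  +\int_0^\infty\bigl(f(\sigma)-f(\sigma-z)\bigr)\,\nu(z)\,\d z \,.
\]
By Lemma~\ref{l.bounds}, $\Dc f$ is bounded and continuous for large
$\sigma$.

\begin{lemma}[Flux balance]
\label{l.flux}
For a.e.\ large $t$,
\begin{equation}
\label{e.flux}
  \Dc f(\sigma)
  =\frac{\alpha\beta}2\Bigl(1-\frac{u^*}{u_\gamma^*}\Bigr)
   -\int_0^{X(t)}N(y,t)\Bigl(p^*(y)-\frac\gamma{y^2}\Bigr)\d y
   -E(t)+R(t) \,,
\end{equation}
where $E(t)=\int_0^t\int_{X(\tau)}^{Y(\tau)}Pu\,\d y\,\d\tau$ and $R$
is smooth.  If $\gamma=0$, then $tR'(t)\to0$.  If $\gamma>0$, then
$\lvert R\rvert+t\lvert R'\rvert\le Ct^{-\lambda}$.
\end{lemma}

\begin{proof}
The point sources cancel in $\zeta=u-\phi_\gamma$, so
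\begin{equation}
\label{e.zeta}
  \zeta_t-\zeta_{xx}+p_\gamma\,\zeta=-(p-p_\gamma)\,u
  \quad\text{for } x>0 \,.
\end{equation}
On the parabola, $\zeta=f+u^*-u_\gamma^*$.  For a test function
$\theta$ supported at large times, let
$P^\theta=\int_{\log\tau}^\infty
P(y,\tau;\e^\sigma)\,\theta(\sigma)\,\d\sigma$.  Apart from the
prefactor in \eqref{e.P}, this equals
\[
  \frac{\Phi_\gamma(\eta)}{u_\gamma^*}\,\theta(\log\tau)
  -\int_0^\infty\Pi(\eta,z)\,
   \bigl(\theta(\log\tau)-\theta(\log\tau+z)\bigr)\,\d z \,.
\]
By \eqref{e.corner}, $P^\theta$ is continuous across the parabola, and
$P^\theta_y$ jumps by $-\tau^{-1}(\Dc^*\theta)(\log\tau)$, where
$\Dc^*$ is the formal adjoint of $\Dc$.

Multiply \eqref{e.zeta} by $P^\theta$ and integrate by parts.  There
are no contributions from $y=\infty$ or from $\tau=0$.  This is
because $\lvert\zeta\rvert\le C\Psi\in L^2(\e^{\eta^2/4}\d\eta)$,
while $\Pi(\cdot,z)$ decays exponentially in that space.  At $y=0$ we
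have $P=0$, and also $P_y=0$ if $\kappa>1$.  As $\theta$ is arbitrary,
we obtain \eqref{e.flux} with
\[
  R(t)=\I_{\{\kappa=1\}}\,\e^{-\alpha^2/4}
       \int_0^\infty\Pi_0(z)\,u(0,t\e^{-z})\,\d z
       -\int_0^T\!\!\int_0^{X(\tau)}P\,(p-p^*)\,u\,\d y\,\d\tau \,.
\]
The second term and its $\sigma$-derivative are $O(t^{-\lambda})$ by
\eqref{e.far}.  The $\sigma$-derivative of the first integral is
$\int\Pi_0'(z)\,u(0,t\e^{-z})\,\d z$, which tends to zero by
\eqref{e.small}.
\end{proof}

The next lemma is the key step.  It applies to $g=u(y,\cdot)$ because
of \eqref{e.mono}, with no further information on the solution.

\begin{lemma}[Monotonicity of the flux]
\label{l.key}
Let $b=(\kappa-1)/2$.  For $0<\tau_y<s\le t$,
\[
  I(y,s;t)=-\int_{\tau_y}^s\partial_t\bigl(t^bP(y,\tau;t)\bigr)\,\d\tau
  >0 \,,
\]
and $y^{-\kappa}I(y,t;t)$ increases with $y$.  If $g$ is continuous,
non-negative, and non-increasing on $[\tau_y,t]$, then
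\begin{equation}
\label{e.key}
  -\partial_t\bigl(t^bN[g]\bigr)
  =g(t)\,I(y,t;t)+\int_{\tau_y}^tI(y,s;t)\,\bigl(-\d g(s)\bigr)\ge0 \,.
\end{equation}
Moreover, $N[g](y,t)\to\sqrt{\tau_y}\,g(\tau_y)$ as
$t\searrow\tau_y$.
\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation.  With $\eta=y/\sqrt\tau$ and
$z=\log(t/\tau)$, the integrand of $I$ is
\[
  \Xi(y,\tau)=-\partial_t(t^bP)
  =-t^{b-1}\,\tau^{-1/2}\,\e^{(\eta^2-\alpha^2)/4}\,(\Pi_z+b\,\Pi) \,.
\]
It solves the adjoint equation, and it vanishes on the parabola and at
$\tau=t$.  On the parabola,
$\Xi_y=t^{b-1}\tau^{-1}(\nu_-'+b\,\nu_-)$.  This is negative by
\eqref{e.nu}, since $b<\lambda_1^-$.  Differentiating twice, we find
\begin{equation}
\label{e.Iyy}
  I_{yy}-\frac\gamma{y^2}\,I
  =-\Xi(y,s)-\frac{2y}{\alpha^2}\,\Xi_y(y,\tau_y)>-\Xi(y,s) \,.
\end{equation}
By \eqref{e.far}, $I=O(y^\kappa)$ and $I_y=O(y^{\kappa-1})$ as
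$y\to0$.  Dominated convergence gives
\begin{equation}
\label{e.I0}
  \lim_{y\to0}\frac{I(y,s)}{y^\kappa}
  =-\frac{\e^{-\alpha^2/4}}t\int_{\log(t/s)}^\infty
    \bigl(\e^{bz}\,\Pi_0(z)\bigr)'\,\d z\ge0 \,.
\end{equation}

Suppose that $\Xi(y,s)\le0$.  Then $\Xi(\cdot,s)\le0$ on $(0,y)$, by
Lemma~\ref{l.signs}(i) if $s<t$ and trivially if $s=t$.  On this
interval, \eqref{e.Iyy} yields
\[
  \bigl(y^{2\kappa}\,(y^{-\kappa}I)_y\bigr)_y
  =y^\kappa\,\bigl(I_{yy}-\gamma\,y^{-2}I\bigr)>0 \,.
\]
As $y^{2\kappa}(y^{-\kappa}I)_y\to0$ at the origin, $y^{-\kappa}I$ is
strictly increasing there.  By \eqref{e.I0}, $I(y,s)>0$.  This covers
in particular the case $s=t$.

Now suppose that $I(y,s_1)\le0$ for some $s_1\in(\tau_y,t]$.  Since
$I(y,\tau_y)=0$, the minimum of $I(y,\cdot)$ over $[\tau_y,s_1]$ is
attained at some $s\in(\tau_y,s_1]$.  At this point $I\le0$ and
$\Xi=I_s\le0$, which we have just excluded.  So $I>0$.  Integration by
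parts gives \eqref{e.key}.

Finally, let $z_y=\log(t/\tau_y)$ and $\eta(z)=\alpha\e^{(z-z_y)/2}$.
Then
\[
  N[1]=\sqrt t\int_0^{z_y}\e^{-z/2}\,\e^{(\eta(z)^2-\alpha^2)/4}\,
  \Pi(\eta(z),z)\,\d z \,.
\]
Substitute $z=\eps^2s$ with $\eps=\alpha z_y/2\to0$.  The new
integrand tends to $\Pi^\flat(1,s)$ by \eqref{e.blowup}.  It is
bounded by $C(1+s)^{-3/2}$, by \eqref{e.corner} and $\Pi(\alpha,z)=0$.
So the integral tends to $1$, which proves the last claim.
\end{proof}

\section{Rings and gaps}
\label{s.rings}

We call a connected component of $\{\sigma\colon U(X(t),t)>u^*\}$ a
\emph{ring}, and a component of $\{\sigma\colon U(X(t),t)<u^*\}$ a
\emph{gap}.  Rings are the components of $\{\rho>0\}$, and
$p^*(X(t))=1$ on them.  By \eqref{e.mass}, a ring that contains
$\sigma$ ends no later than $\sigma+C/t$.  In a gap, $f<0$, $Y=X$, and
$p^*(X(t))=0$.

We measure the recent size of $f$ by the bounded, non-negative
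function
\[
  d(\sigma)=\max_{z\ge0}\,\bigl(\lvert f(\sigma-z)\rvert^{1/2}-z\bigr) \,.
\]
For all $z\ge0$, it satisfies
\begin{equation}
\label{e.d}
  \lvert f(\sigma-z)\rvert\le(d(\sigma)+z)^2 \,, \qquad
  d(\sigma-z)\le d(\sigma)+z \,.
\end{equation}
Our aim is to show that $\lvert f\rvert$ is much smaller than $d^2$ at
large times.

\begin{lemma}
\label{l.slope}
For large $\sigma$, $f'(\sigma)\le C\,t^{1/3}\,d(\sigma)^{2/3}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth probability density supported in
$(\frac12,1)$, and set $\Omega=\int\theta(r)\,\omega_r\,\d r$.  Then
$\Omega$ is smooth, vanishes for $z\le\frac12$, and satisfies
$\Omega+z\lvert\Omega'\rvert\le Cz^{-3/2}$.  For $0<\ell\le1$, average
\eqref{e.submean} against $\ell^{-1}\theta(r/\ell)\,\d r$, drop the
last term, and integrate by parts in $z$.  By \eqref{e.d},
\[
  f'(\sigma)
  \le C\sqrt\ell\int_{\ell/2}^2\frac{(d(\sigma)+z)^2}{z^{5/2}}\,\d z
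      +C\sqrt{t\ell}
  \le C\,\frac{d(\sigma)^2}\ell+C\sqrt{t\ell} \,.
\]
Take $\ell=d(\sigma)^{4/3}t^{-1/3}$, or let $\ell\to0$ if
$d(\sigma)=0$.
\end{proof}

\begin{lemma}
\label{l.ring}
A ring which starts at a large time $a$ has length at most
$C(\e^{-a}d(a))^{4/3}$.  If $\sigma$ is large and does not lie in a
gap, then $\lvert f(\sigma)\rvert\le C\,d(\sigma)^2/t$.
\end{lemma}

\begin{proof}
Let $(a,a')$ be the ring.  We know that $a'-a\le1$, so $t$ is
comparable to $\e^a$ on it.  Let $\sigma=a+r\le a'$.  On $[a,\sigma]$
we have $\rho\le Cr$ and $k=Y'$.  Since $Y\ge X$ with equality at time
$\e^a$, we get $\int_a^{a+r/2}m\ge c\,tr$.  Hence
$S_r(\sigma)\ge c\,t\sqrt r$.  By Lemma~\ref{l.slope} and \eqref{e.d},
the integral in \eqref{e.submean} is at most
\[
  Ct^{1/3}\int_r^2\omega_r(z)\,(d(a)+z)^{2/3}\,\d z
  \le Ct^{1/3}\bigl(d(a)^{2/3}+\sqrt r\bigr) \,.
\]
For large $a$, we thus have $f'(a+r)\le A-c\,\e^a\sqrt r$ with
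$A=C\e^{a/3}d(a)^{2/3}$.  As $f(a)\le0$,
\begin{equation}
\label{e.ringup}
  f(a+r)\le Ar-c\,\e^ar^{3/2}\le B \,, \qquad
  B=CA^3\e^{-2a}\le C\,\e^{-a}d(a)^2 \,.
\end{equation}

We next bound $f$ from below.  At time $\e^a$, we have $U\le u^*$
ahead of the source.  The maximum principle in $\{x>X(t)\}$ therefore
gives $U(X(t),t)\le u^*+B$ on $[a,a']$.  On the ring,
Lemma~\ref{l.front}\ref{f.1} then gives
$u^*\le(u^*+B)\erfc(\rho/2)$, so $\rho\le CB$.  For $\sigma\in(a,a']$,
choose $s\le t$ with $u(X(t),s)\ge u^*$.  Then $Y(s)\ge X(t)$.  This
implies $s>\e^a$ and $\log(t/s)\le C\rho(\log s)\le CB$.  By
\eqref{e.deriv}, $f(\sigma)\ge-CB$.

Comparing this with \eqref{e.ringup}, we find
$a'-a\le CA^2\e^{-2a}$, which is the stated bound on the length.  It
is at most $d(a)/2$ for large $a$.  By \eqref{e.d},
$d(\sigma)\ge d(a)/2$ on $(a,a']$, so
$\lvert f(\sigma)\rvert\le Cd(\sigma)^2/t$ there.

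It remains to consider the case $U(X(t),t)=u^*$.  If $f(\sigma)\ne0$,
then $u(X(t),s)=u^*$ for some $s<t$.  So $Y\ge X(t)>X$ on $[s,t)$, and
$\sigma$ is the right endpoint of a ring.  This case was covered
above.
\end{proof}

In the next two lemmas, $\Dc$, $N$, and $I$ are taken with $\gamma=0$.
Supercriticality enters through the first of them.

\begin{lemma}
\label{l.growth}
Let $u^*<u_0^*$.  Then $(\Dc f)'(\sigma)\ge c$ for all large $\sigma$
which lie in a gap.
\end{lemma}

\begin{proof}
We first find $\vartheta\in(0,\frac12)$ such that, at all these times,
\begin{equation}
\label{e.lowermass}
  \sqrt t\int_{\vartheta X(t)}^{X(t)}p^*\,\d y\ge c \,.
\end{equation}
In a gap, \eqref{e.half} gives $Q(X(t),t)\ge u_0^*-u^*$, and there is
no precipitate beyond $X=X(t)$.  For $y\le X/2$ and all $s$, we have
$K_D(X,y,s)\le Cy/X^2$.  By \eqref{e.mass}, the region
$y<\vartheta X$ therefore contributes at most $C\vartheta$ to $Q$.
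Since $K_D\le Cs^{-1/2}$, the rest contributes at most a constant
times the left side of \eqref{e.lowermass}.  A small $\vartheta$ thus
gives \eqref{e.lowermass}.

Inside a gap, the integrals in \eqref{e.flux} stay away from the
singularity of $P$.  So the identity holds at every large time in the
gap and can be differentiated:
\begin{equation}
\label{e.dflux}
  (\Dc f)'(\sigma)=-t\int_0^XN_t(y,t)\,p^*(y)\,\d y-tE'(t)+o(1) \,.
\end{equation}
Since $\rho(\sigma)=0$, we have $\rho(\sigma-z)\le C\min\{z,\e^z/t\}$.
For $z\le z_1$ and large $t$, this is at most
$\min\{\eps_1,\sqrt z\}$.  Hence $E'\le0$ by Lemma~\ref{l.signs}(ii).

By Lemma~\ref{l.key}, $N_t\le0$ for all $y$.  Now let
$\vartheta X\le y<X$ and $p^*(y)>0$.  Then $\log\tau_y$ is not in a
gap, so $u(y,\tau_y)\ge\frac34u^*$ by Lemma~\ref{l.ring}.  Let
$s_y=\min\{t,(1+c_0)\tau_y\}$.  By \eqref{e.c0} and \eqref{e.key},
\[
  -N_t(y,t)\ge\frac{u^*}2\,\min_{s_y\le s\le t}I(y,s;t)
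  \ge\frac c{\sqrt t} \,.
\]
For the last step, note that $\sqrt t\,I$ is a positive continuous
function of $y/X$ and $s/t$.  Compactness gives the bound when $y/X$
stays away from $1$.  When $y/X$ is close to $1$, we have $s_y=t$, and
$I(y,t;t)$ increases with $y$.  The lemma now follows from
\eqref{e.lowermass} and \eqref{e.dflux}.
\end{proof}

\begin{lemma}
\label{l.gap}
Let $u^*<u_0^*$.  Then
$\lvert f(\sigma)\rvert\le C\,d(\sigma)^2/\sqrt t$ for all large
$\sigma$ which lie in a gap.
\end{lemma}

\begin{proof}
As $\Dc f$ is bounded at large times, Lemma~\ref{l.growth} shows that
a gap $(a,a')$ which contains a large time also starts at a large
time.  In this proof, $t=\e^a$.  Take any $D\in(d(a),d(a)+1)$ and set
\[
  B=D^2/t \,, \qquad z_0=(D/t)^{4/3} \,, \qquad
  \eps=B/\sqrt{z_0}=D^{4/3}\,t^{-1/3} \,.
\]
Let $J(z)=(f(a-z)-f(a))_+$.  Recall that $f<0$ in gaps.  By
Lemma~\ref{l.ring} and \eqref{e.d}, we have $\lvert f(a)\rvert\le CB$
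and $J(z)\le C(D+z)^2/t$ for $z\le1$.  In particular, $J(z_0)\le CB$.
By \eqref{e.holder},
\[
  \lvert f(a-z)-f(a)+zf'(a)\rvert\le Ctz^{3/2}\le CBz/z_0
  \quad\text{for } z\le z_0 \,.
\]
Taking $z=z_0$ gives $-f'(a)\le CB/z_0$.  Hence $J(z)\le CBz/z_0$ for
$z\le z_0$.  Using \eqref{e.small} for $z>1$, we obtain for all $z>0$
\begin{equation}
\label{e.J}
  J(z)\le CB\min\{1,z/z_0\}+C\min\{1,z^2\e^z/t\} \,.
\end{equation}

Let $g(r)=f(a+r)-f(a)$ for $r>0$, and $g=0$ otherwise.  Directly from
the definition of $\Dc$,
\begin{multline*}
  \Dc g(r)=\Dc f(a+r)-\Dc f(a) \\
  -\int_0^\infty\bigl(f(a-z)-f(a)\bigr)\,
   \bigl(\nu(z)-\nu(z+r)\bigr)\,\d z \,.
\end{multline*}
We have $0\le\nu(z)-\nu(z+r)\le\min\{\nu(z),r\lvert\nu'(z)\rvert\}$.
By \eqref{e.nubounds}, the first term of \eqref{e.J} contributes at
most $C\eps$ to the integral.  The second contributes $o(1)\,r$ as
$a\to\infty$, by dominated convergence.  So Lemma~\ref{l.growth} gives
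\[
  \Dc g(r)\ge c\,r-C\eps \quad\text{for } 0<r<a'-a \,.
\]

By \eqref{e.nubounds}, $\Dc(r_+^{3/2})\le Cr$ and
$\Dc(r_+^{1/2})\ge c$ on $(0,1]$.  Hence
$g_1=c_1r_+^{3/2}-C_1\eps\,r_+^{1/2}$ satisfies $\Dc g_1\le\Dc g$ for
$0<r\le r_1=\min\{1,a'-a\}$, if $c_1$ is small and $C_1$ is large.  At
a negative minimum of $g-g_1$ over $[0,r_1]$, we would have
$\Dc(g-g_1)<0$.  So $g\ge g_1$.  As $B\le\eps^{3/2}$, this gives
\[
  0\ge f(a+r)\ge-C\eps^{3/2}+c_1\,r^{3/2}-C_1\,\eps\,r^{1/2}
  \quad\text{for } 0<r\le r_1 \,.
\]
Thus $r_1\le C\eps$.  For large $a$, it follows that $a'-a\le C\eps$
and that $\lvert f\rvert\le C\eps^{3/2}=CD^2/\sqrt t$ on the gap.  Now
let $D\searrow d(a)$.  Then $a'-a\le d(a)/2$, so
$d(\sigma)\ge d(a)/2$ on the gap, and the claim follows.
\end{proof}

\begin{theorem}[Locking in finite time]
\label{t.lock}
Let $u^*<u_0^*$, and let $(u,p)$ be a weak solution satisfying \PT.
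Then there is $t_*$ such that
\[
  u(X(t),t)=U(X(t),t)=u^* \quad\text{and}\quad Y(t)=X(t)
  \quad\text{for all } t\ge t_* \,.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{l.ring} and~\ref{l.gap}, there is $\sigma_1$ such that
$\lvert f\rvert^{1/2}\le d/2$ on $[\sigma_1,\infty)$.  Let
$\sigma>\sigma_1+\sup\lvert f\rvert^{1/2}$, and let $z$ realize the
maximum in the definition of $d(\sigma)$.  Since $d(\sigma)\ge0$, we
have $\sigma-z>\sigma_1$.  Therefore
\[
  d(\sigma)+z=\lvert f(\sigma-z)\rvert^{1/2}
  \le\tfrac12\,d(\sigma-z)\le\tfrac12\,(d(\sigma)+z) \,.
\]
So $d(\sigma)=0$, and hence $f(\sigma)=0$.  By Lemma~\ref{l.ring}, no
ring starts at such a time, and all earlier rings end by a finite
time.
\end{proof}

\section{Long-time behavior of the HHMO-model}
\label{s.long}

After time $t_*$, the flux balance is a Volterra equation of the first
kind for $p^*$.  Its kernel is monotone by Lemma~\ref{l.key}.  The way
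we use this is a continuous analog of the classical argument of
Enestr\"om and Kakeya for polynomials with monotone coefficients.

\begin{theorem}[Convergence in the supercritical regime]
\label{t.super}
Let $u^*<u_0^*$, and let $(u,p)$ be a weak solution satisfying \PT.
Let $\gamma=\kappa(\kappa-1)$, $\kappa>1$, be the solution of
$u_\gamma^*=u^*$, and set $\mu=\min\{\kappa-1,1\}$.  Then
\begin{gather}
\label{e.prate}
  \lvert x^2p^*(x)-\gamma\rvert\le Cx^{-\mu}
  \quad\text{for a.e. } x\ge1 \,, \\
\label{e.urate}
  \sup_{\eta\ge0}\,\lvert u(\eta\sqrt t,t)-\Phi_\gamma(\eta)\rvert
  \le Ct^{-\mu/2} \quad\text{for } t\ge1 \,.
\end{gather}
\end{theorem}

\begin{proof}
We use Section~\ref{s.linear} with this value of $\gamma$.  Set
\[
  h=p^*-\gamma/y^2 \,, \qquad \tilde N=t^{\mu/2}N \,, \qquad
  G=-\tilde N_t \,.
\]
Since $\mu/2\le b$, Lemma~\ref{l.key} gives $G\ge0$.  By
Theorem~\ref{t.lock}, only times before $t_*$ contribute to $\Dc f$
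and to $E$ when $t$ is large.  By \eqref{e.nu} and \eqref{e.far},
these terms and their $\sigma$-derivatives are $O(t^{-\lambda})$.  As
$\lambda>1\ge\mu$, the flux balance reads
\begin{equation}
\label{e.volterra}
  \int_0^{X(t)}\tilde N(y,t)\,h(y)\,\d y=q(t) \,, \qquad
  \lvert q'(t)\rvert\le Ct^{-3/2} \,.
\end{equation}

\emph{Step 1: a Lyapunov functional.}  By Lemma~\ref{l.key},
\[
  \tilde N(y,t)=\tau_y^{(1+\mu)/2}\,u(y,\tau_y)
  -\int_{\tau_y}^tG(y,s)\,\d s \,.
\]
Both terms are $O(y^{1+\mu})$, so they are integrable against
$\lvert h\rvert$ near $y=0$.  By Fubini's theorem, the left side of
\eqref{e.volterra} and the functional
$\mathcal E(t)=\int_0^{X(t)}\tilde N\lvert h\rvert\,\d y$ are locally
absolutely continuous.  For a.e.\ large $t$,
\begin{gather}
\label{e.renewal}
  \tfrac12\,\alpha u^*\,t^{\mu/2}\,h(X(t))
  =\int_0^{X(t)}G\,h\,\d y+q'(t) \,, \\
\notag
  \mathcal E'(t)=\tfrac12\,\alpha u^*\,t^{\mu/2}\,\lvert h(X(t))\rvert
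  -\int_0^{X(t)}G\,\lvert h\rvert\,\d y\le\lvert q'(t)\rvert \,.
\end{gather}
Hence $\mathcal E$ is bounded.

\emph{Step 2: the pointwise bound.}  We split the integral in
\eqref{e.renewal} at $y=(1-\eps)X$, where $0<\eps<\frac12$.  For
smaller $y$, the arguments of $\Pi$ in the definition of $N$ stay away
from the corner.  So $G\le C_\eps\tilde N/t$ by
Lemma~\ref{l.signs}(i).  This part of the integral is at most
$C_\eps\mathcal E/t$ in modulus.

For larger $y$, let $g(\tau)=y/\sqrt\tau$.  By \eqref{e.deriv}, there
is $C$ such that $Cg-u(y,\cdot)$ is non-negative and non-increasing on
$[\tau_y,4\tau_y]$, an interval which contains $t$.  Lemma~\ref{l.key}
then gives $G\le-C\,\partial_t(t^{\mu/2}N[g])$.  By scaling,
$N[g]=\sqrt t\,n(y/X)$, where $n\ge0$ is smooth on $(0,1)$ and has a
finite limit $n(1)$.  Therefore $G\le Ct^{(\mu-1)/2}\,n'(y/X)$, and
\[
  \int_{(1-\eps)X}^XG\,\d y\le C\,t^{\mu/2}\,\bigl(n(1)-n(1-\eps)\bigr) \,.
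\]
Let $Z(x)=x^{2+\mu}\lvert h(x)\rvert$.  If $\eps$ is fixed small
enough, \eqref{e.renewal} yields
\[
  Z(x)\le C+\tfrac12\esssup_{(1-\eps)x<y<x}Z(y)
  \quad\text{for a.e.\ large } x \,.
\]
As $Z$ is locally bounded, it is essentially bounded.  This is
\eqref{e.prate}.

\emph{Step 3: the concentration.}  Let $t$ be large.  The right side
of \eqref{e.zeta} vanishes for $x>X(t)$.  For $1\le x<X(t)$, it is at
most $Cx^{-1-\mu}t^{-1/2}\le Cx^{-2}t^{-\mu/2}$ in modulus, by
\eqref{e.prate} and \eqref{e.small}.  The function
$\Theta=t^{-\mu/2}\e^{-x^2/4t}$ satisfies
$\Theta_t-\Theta_{xx}\ge0$.  Behind the source, it also satisfies
$p_\gamma\Theta\ge c\,x^{-2}t^{-\mu/2}$.  For $x\le1$, we have
$\lvert\zeta\rvert\le Ct^{-1/2}\le C\Theta$.  At a fixed large initial
time, $\lvert\zeta\rvert\le C\psi\le C\Theta$.  The comparison
principle on $\{x>1\}$ gives $\lvert\zeta\rvert\le C\Theta$, which
proves \eqref{e.urate}.
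\end{proof}

\begin{corollary}[Breakdown of the ring pattern]
Let $u^*<u_0^*$.  Every weak solution satisfying \textup{(P)} has
$0<p^*(x)<1$ for a.e.\ large $x$.  There is no global weak solution
which obeys the binary rule $p=\I_{\{U>u^*\}}$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{e.prate}.  By \eqref{e.mono},
$U(x,\cdot)$ is constant on $[\tau_x,\infty)$.  A solution which obeys
the binary rule would therefore satisfy (P), contradicting the first
claim.
\end{proof}

The remaining regimes need only the estimates of
Section~\ref{s.front}.

\begin{theorem}[Sharp rate in the critical and transitional regimes]
\label{t.crit}
Let $u_0^*\le u^*<\Psi(\alpha)$, and let $(u,p)$ be a weak solution
satisfying \PT.  Then $\int_0^\infty x^2p^*\,\d x<\infty$ and, for
large $t$,
\[
  \frac c{\sqrt t}
  \le\sup_{\eta\ge0}\,\lvert u(\eta\sqrt t,t)-\Phi_0(\eta)\rvert
  \le\frac C{\sqrt t} \,.
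\]
\end{theorem}

\begin{proof}
We use \eqref{e.half}.  By \eqref{e.small} and comparison with the
heat kernel, $u_b\le C/\sqrt t$.  Since $\phi_0\le u^*$, it follows
that
\begin{equation}
\label{e.Qign}
  Q(Y(t),t)\le C/\sqrt t \quad\text{for } t\in\Ic \,.
\end{equation}
We have $\int_0^\infty K_D\,\d s=\min\{x,y\}$ and
$K_D\le C\min\{x,y\}/s$.  Splitting the time integral at $t/2$ and
using \eqref{e.small}, we obtain
\begin{equation}
\label{e.Qup}
  Q(x,t)\le\frac C{\sqrt t}\int_0^\infty\min\{x,y\}\,(1+y)\,p^*(y)\,\d y \,.
\end{equation}

We first show that $\int yp^*\,\d y<\infty$.  Let $t\in\Ic$ be large,
let $s\in\Ic$ with $t/(1+c_0)<s<t$, and put $y=Y(s)$.  For
$s<\tau<(s+t)/2$, we have $u(y,\tau)\ge u^*/2$ by \eqref{e.c0}.  For
these $\tau$, Lemma~\ref{l.front}\ref{f.3} also gives
$K_D(Y(t),y,t-\tau)\ge c/\sqrt{t-s}$.  With $\ell=\log(1+c_0)$,
\eqref{e.Qign} thus implies
\[
  \int_0^\ell\sqrt z\,m(\sigma-z)\,\d z\le C/\sqrt t \,.
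\]
Let $r=t^{-1/2}$.  Since $\rho^2\le r$, the bound
$S_{2r}(\sigma+r)\le C$ of Lemma~\ref{l.local} gives
$\int_{\sigma-r}^\sigma m\le C\sqrt r$.  Together, these estimates
give $\int_{\sigma-\ell}^\sigma m\le Ct^{-1/4}$.  This bound extends
to all large $t$: apply it at the last ignition time in the window, if
there is one.  So $m$ is integrable at $+\infty$.  The substitution
$y=Y(t)$ shows that $\int yp^*\,\d y<\infty$.

By dominated convergence, the integral in \eqref{e.Qup} is now $o(x)$
as $x\to\infty$.  Behind the source, $\phi_0\ge c\,x/\sqrt t$.  So
there is $y_0$ such that
\begin{equation}
\label{e.ulow}
  u(y,\tau)\ge c\,y/\sqrt\tau \quad\text{for } y_0\le y\le X(\tau) \,.
\end{equation}
For $t/4<\tau<t/2$ and $y\le X(t/4)$, we have
$K_D(Y(t),y,t-\tau)\ge c\,y/t$.  Inserting these bounds into
\eqref{e.Qign}, we find that $\int_{y_0}^{X(t/4)}y^2p^*\,\d y\le C$
for large $t\in\Ic$.  This proves $\int y^2p^*\,\d y<\infty$ if $\Ic$
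is unbounded.  If $\Ic$ is bounded, $p^*$ vanishes a.e.\ outside a
bounded set, and the same conclusion holds.

The upper bound now follows from \eqref{e.Qup}.  For the lower bound,
note that $\Phi_0(0)=0$.  By $p\le1$ and \eqref{e.ulow},
$u(0,t+1)\ge\e^{-1}\int K(y,1)\,u(y,t)\,\d y\ge c/\sqrt t$.
\end{proof}

Together, the last two theorems show that the equivalent statements in
the main theorem of \cite{DHO} are always true.

\begin{theorem}
Let $\alpha,\beta>0$ and $0<u^*<\Psi(\alpha)$.  Let $\gamma>0$ solve
$u_\gamma^*=u^*$ if $u^*<u_0^*$, and let $\gamma=0$ otherwise.  Then
every weak solution satisfying \textup{(P)}, or just \PT\ for some
$T$, converges to $\Phi_\gamma$ uniformly in $\eta$, and
\[
  \lim_{x\to\infty}x\int_x^\infty p^*(y)\,\d y
  =\lim_{x\to\infty}\frac1x\int_0^xy^2\,p^*(y)\,\d y=\gamma \,.
\]
\end{theorem}

\section{Failure of convergence under spontaneous precipitation}
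\label{s.counter}

By Theorem~\ref{t.lock}, the threshold is reached but not exceeded at
all distant points.  At such points, \eqref{e.relay} allows $p$ to be
raised at any later time.  We first check that the solution can be
continued after such an event.  The argument is a variant of the
existence proof in \cite{DHOu}.

\begin{lemma}
\label{l.continue}
Let $(u,p)$ be a weak solution, and let $T>0$ be such that
$U(x,T)=u^*$ for $X(T)/2\le x\le X(T)$.  Then there is a weak solution
which agrees with $(u,p)$ for $t\le T$, satisfies \PT, and has $p=1$
on $[X(T)/2,X(T)]\times(T,\infty)$.
\end{lemma}

\begin{proof}
For $0<\eps<T$, keep $(u,p)$ up to time $T$.  For $t>T$, set
\[
  p_\eps(x,t)=
  \begin{cases}
    p(x,T) & \text{if } \lvert x\rvert<X(T)/2 \,, \\
    1 & \text{if } X(T)/2\le\lvert x\rvert\le X(T) \,, \\
    \I_{\{U_\eps(x,\min\{t,\tau_x\}-\eps)>u^*\}}
      & \text{if } \lvert x\rvert>X(T) \,.
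  \end{cases}
\]
Here $u_\eps$ solves \eqref{e.model} with $p=p_\eps$, and $U_\eps$ is
its running maximum.  Because of the delay, this defines $u_\eps$
through linear problems on successive time intervals of length $\eps$.
Lemma~\ref{l.front}\ref{f.1} uses only $p\ge0$, and it shows that
$p(x,T)=0$ for $\lvert x\rvert>X(T)$.  So $p_\eps$ is non-decreasing
in time, and $u_\eps$ satisfies \eqref{e.mono}.

The products $p_\eps u_\eps$ are uniformly bounded.  Along a sequence
$\eps\to0$, the functions $\psi-u_\eps$ therefore converge locally
uniformly, and $p_\eps$ and $p_\eps^*$ converge weak-$*$.  Denote the
limits again by $\psi-u$, $p$, and $p^*$.  The Duhamel formula and
\eqref{e.mono} pass to the limit.  Hence $w$ has the properties
required in Definition~\ref{d.weak}, and
$U(x,t)=U(x,\min\{t,\tau_x\})$.  In particular, \eqref{e.relay} holds
for $\lvert x\rvert\le X(T)$.

Let $\lvert x\rvert>X(T)$.  Then $p_\eps\to\I_{\{U>u^*\}}$ pointwise
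wherever $U\ne u^*$.  The set $\{U=u^*,\ t\le\tau_x\}$ is null by
Lemma~\ref{l.front}\ref{f.1}.  After a change on a null set, we may
thus take $p=p^*(x)\in[0,1]$ on $\{U=u^*,\ t>\tau_x\}$, and
$p=\I_{\{U>u^*\}}$ elsewhere.  This function is non-decreasing in time
and satisfies \eqref{e.relay} and \PT.
\end{proof}

\begin{theorem}
For all $\alpha,\beta>0$ and $0<u^*<u_0^*$, there is a weak solution
such that $u(\eta\sqrt t,t)$ has no limit as $t\to\infty$ for any
$\eta\in(\alpha/\sqrt8,\alpha/\sqrt2)$.
\end{theorem}

\begin{proof}
Start with $T_0=0$ and a weak solution $(u_1,p_1)$ satisfying (P),
which exists by \cite{DHOu}.  Suppose that $(u_n,p_n)$ satisfies
(P$_{T_{n-1}}$).  By Theorems~\ref{t.lock} and~\ref{t.super}, we can
choose $T_n\ge T_{n-1}+1$ so large that Lemma~\ref{l.continue} applies
with $T=T_n$ and that $\lvert u_n-\phi_\gamma\rvert\le1/n$ at time
$T_n$.  Let $(u_{n+1},p_{n+1})$ be the solution given by that lemma.

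The sequence is eventually constant on each bounded time interval, so
it defines a weak solution $(u,p)$.  By construction,
$u(\eta\sqrt{T_n},T_n)\to\Phi_\gamma(\eta)>0$ for every $\eta>0$.  On
the other hand, $p=1$ on $[X_n/2,X_n]\times(T_n,\infty)$, where
$X_n=X(T_n)$.  On this strip, the comparison principle gives
\[
  u(x,t)\le\Psi(\alpha)\,
  \bigl(\e^{-(t-T_n)}+\e^{-(x-X_n/2)}+\e^{-(X_n-x)}\bigr) \,.
\]
Hence $u(\eta\sqrt{2T_n},2T_n)\to0$ for $\eta$ in the stated interval.
\end{proof}

\end{document}
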